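\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qnr}{Q_{\mathrm{nr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Valuated Coxeter matroids of type $E_6$]{The $E_6$-Grassmannian, its valuated Coxeter matroids, and its initial degenerations}
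\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the realizable valuated minuscule Coxeter matroids of type $E_6$: in every characteristic, $27$ quadrics and $720$ cubics form a tropical basis for all matroidal strata of the $E_6$-Grassmannian. Each nonempty initial degeneration of each stratum is an open subscheme of a torus over $\Z$, and it has a point over every field with at least five elements. The number five is optimal. In particular, all strata are sch\"on. The proofs use no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

The coordinates of the $E_6$-Grassmannian $E_6/P_6\subseteq\mathbb P^{26}$ correspond to the $27$ lines on a cubic surface. Prescribing which of them vanish defines the matroidal strata $\cM_Q$. Corey \cite[Thm.~3.6]{Corey} showed that, apart from the orbit of one non-realizable matroid $\Qnr$, these strata are open subschemes of tori and have points over all infinite fields. His proof relies on a computer enumeration of the $230$ orbits of $(E_6,P_6)$--matroids.

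We strengthen this theorem in two directions. We prescribe the valuations of the coordinates as well as their vanishing, and we replace infinite fields by fields with at least five elements. The combined statement is Theorem~\ref{thm:main}.

\subsection{Valuated $(E_6,P_6)$--matroids}
The $27$ quadrics of $E_6/P_6$ tropicalize to the exchange equations of Calvert, Dermenjian, Fink and Smith \cite{CDFS}. Their solutions, the valuated matroids, form the Coxeter Dressian of Gross, K\"uhn and Luber \cite{GKL}. Corey computed the tropicalization of the open stratum and found it to be smaller than the Dressian \cite[Thm.~4.1, Prop.~4.2]{Corey}. We identify all the missing conditions. A point of $E_6/P_6$ and a set of six skew lines determine a flow on the complete graph $K_6$, and a flow vanishes on any bridge of the graph carrying it. The valuated form of this observation is the only obstruction to realizability, on every stratum and in every characteristic.

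\subsection{Initial degenerations of the strata}
We show that every initial degeneration of every stratum is open in a torus. The strata are therefore sch\"on (Corollary~\ref{cor:trop}). The closest results in other types are Corey's theorems that the initial degenerations of the open strata of $\mathrm{Gr}(3,7)$ and of the spinor tenfold are smooth and irreducible in characteristic zero \cite{CoreyGr,CoreySpin}, and Rinc\'on's theorem that quadrics define the tropical spinor tenfold \cite{Rincon}. The open stratum of the spinor tenfold is itself a stratum of $E_6/P_6$.

As in \cite{CoreyGr,CoreySpin}, we study a degeneration through the cells of a matroid subdivision. We need only one cell, which we usually take to contain the origin. There we solve the equations one variable at a time, extending the elimination along leaf orders in \cite{Corey}.

\subsection{Realizability over finite fields}
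Corey observed that realizability can fail over $\mathbb F_2$ \cite[Rem.~3.7]{Corey}. We prove that every matroid outside the orbit of $\Qnr$ is realizable over every field other than $\mathbb F_2$, $\mathbb F_3$ and $\mathbb F_4$, and that all three exceptions are necessary (Corollary~\ref{cor:fields}). The same bound holds for residue fields in the valuated setting. We use neither the enumeration nor the main theorem of \cite{Corey}.

\section{Valuated $(E_6,P_6)$--matroids}

\subsection{Lines and equations}
Write $[n]=\{1,\dots,n\}$, and let $\pL=\{a_i,b_i,c_{ij}\}$ be the set of $27$ lines, with indices in $[6]$. The meeting pairs are $a_ib_j$, $a_ic_{ij}$, $b_ic_{ij}$ and $c_{ij}c_{kl}$, where different letters denote different indices. We regard lines as vectors in the weight lattice $M$. Then $\ip xy$ is $\frac43$, $\frac13$ or $-\frac23$ according as $x,y$ are equal, skew or meeting. Let $N(y)$ be the $16$ lines skew to $y$, and let $\lozenge(y)$ be the $10$ lines meeting $y$.

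A \emph{plane} is a triple of pairwise meeting lines; its sum in $M$ is zero. A \emph{sixer} is a set of six pairwise skew lines. A \emph{double six} is an image of $\{a_i,b_i:i\in[6]\}$ under $W=W(E_6)$, and a \emph{grid} is an image of $\{c_{ij}:i\le3<j\}$. We use the following classical facts \cite[Ch.~9]{Dolgachev}.
\begin{itemize}
\item Two meeting lines lie in a unique plane. A line outside a plane meets exactly one of its lines.
\item The automorphism group of the incidence graph is $W$. It is transitive on sets of $m$ pairwise skew lines for $m\ne5$, on pairs of disjoint planes, and on grids with a marked line.
\item The stabilizer of $y$ is transitive on $N(y)$, on $\lozenge(y)$, and on both the meeting pairs and the skew pairs in $\lozenge(y)$. The stabilizer of two skew lines induces all permutations of their five common transversals.
\end{itemize}

We denote a coordinate by the name of its line. Let $a,b$ be the column vectors $(a_i),(b_i)$, and let $C=(c_{ij})$ be alternating. The invariant cubic is $D=a^TCb+\operatorname{Pf}(C)$, and its monomials are the planes. Each element of $W$ lifts to a signed permutation of the coordinates preserving $D$. The partial derivatives $D_y$ generate an ideal $I\subseteq\Z[\pL]$, which defines the affine cone $X$ over $E_6/P_6$. Up to sign, they are
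\[
(Ca)_i,\qquad (Cb)_i,\qquad D_{c_{ij}}=a_ib_j-a_jb_i\pm\Pi_{[6]\setminus\{i,j\}},
\]
where $\Pi_{ijkl}=c_{ij}c_{kl}-c_{ik}c_{jl}+c_{il}c_{jk}$. The substitution $b\mapsto b+ta$ preserves $X$. So does the seven-dimensional torus $T$ that acts on the coordinate $x$ by the character $(1,x)\in\Z\oplus M$.

The \emph{chart theorem} \cite[Thm.~3.1]{Corey} says that, where the coordinate $y$ is invertible, $X$ is defined by the ten quadrics $D_v$ with $v\in\lozenge(y)$. These express the coordinates in $\lozenge(y)$ through the others. Thus $X$ is smooth over $\Z$ of relative dimension $17$ away from the origin.

We also need the classical model by three $3\times3$ matrices. Put $P=-(c_{i,j+3})_{i,j\le3}$ and
\[
R=\begin{pmatrix}c_{56}&b_4&-a_4\\c_{64}&b_5&-a_5\\c_{45}&b_6&-a_6\end{pmatrix},\qquad
S=\begin{pmatrix}c_{23}&c_{31}&c_{12}\\a_1&a_2&a_3\\b_1&b_2&b_3\end{pmatrix}.
\]
Expanding gives $D=\det P+\det R+\det S-\operatorname{tr}(PRS)$. With $\#$ denoting the adjugate, the equations of $X$ become
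\begin{equation}\label{eq:PRS}
P^\#=RS,\qquad R^\#=SP,\qquad S^\#=PR.
\end{equation}
Both the cyclic shift of $(P,R,S)$ and the map $(P,R,S)\mapsto(P^T,S^T,R^T)$ preserve $D$.

For $Q\subseteq\pL$, let $F|_Q$ be the result of setting the variables outside $Q$ to zero in $F$. A nonempty $Q$ is an $(E_6,P_6)$--matroid, or simply a \emph{matroid}, exactly when no $D_y|_Q$ is a monomial \cite[Thm.~2.4]{Corey}. Let $G_Q$ be the graph on $[6]$ with the edges $ij$ such that $c_{ij}\in Q$. The matroid $\Qnr$ contains all $a_i$ and $b_i$, and its graph is the \emph{dumbbell} formed by the triangles $123$, $456$ and the edge $14$. Its complement is a grid minus a line.

\subsection{Cut cubics}
Let $w\colon\pL\to\R\cup\{\infty\}$ have nonempty support $\supp w=\{x:w(x)<\infty\}$. Give the variable $x$ the \emph{size} $|x|=e^{-w(x)}$, and extend sizes multiplicatively to monomials. Let $\init_wF$ be the sum of the terms of $F$ of largest size, or zero if all terms have size zero. The forms $\init_wF$ with $F\in I$ define $\Z$-schemes
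\[
\hM_w\subseteq\Gm^{\supp w},\qquad \cM_w=\hM_w/\Gm .
\]
If $w_Q$ is $0$ on $Q$ and $\infty$ elsewhere, then $\cM_{w_Q}$ is the stratum $\cM_Q$. We call $w$ \emph{realizable} over a valued field $L$ if it is the coordinatewise valuation of a point of $X(L)$. Valuations are real-valued and may be trivial.

For $J\subseteq[6]$, put
\[
\Phi_J=\sum_{i\in J}a_i(Ca)_i=\sum_{i\in J,\ j\notin J}a_ic_{ij}a_j\ \in I.
\]
These equations say that $f_{ij}=a_ic_{ij}a_j$ is a flow on $K_6$. A \emph{cut cubic} is an image of the nine-term polynomial $\Phi_{\{1,2,3\}}$ under a lift of an element of $W$. Ignoring signs, there are $720$ of them, one for each division of one of the $72$ sixers into two triples. Since $\Phi_{\{1,2,3\}}=(SPR)_{23}$, the off-diagonal entries of $PRS$ are cut cubics.

\begin{definition}
The function $w$ is a \emph{valuated matroid} if no $\init_wD_y$ is a monomial. A valuated matroid is \emph{bridgeless} if no cut cubic has a monomial as its initial form.
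\end{definition}

\begin{thm}\label{thm:main}
If $w$ is not a bridgeless valuated matroid, then $\cM_w$ is empty and $w$ is realizable over no valued field. If it is one, then the following hold.
\begin{enumerate}
\item[(a)] The scheme $\cM_w$ is isomorphic over $\Z$ to an open subscheme of a split torus. Its base change to any field is the initial degeneration at $w$ of the stratum $\cM_{\supp w}$ over that field.
\item[(b)] It has a point over every field with at least five elements.
\item[(c)] Let $L$ be a valued field with residue field $\kappa$, whose value group contains the finite values of $w$. Then $w$ is realizable over $L$ if and only if $\cM_w(\kappa)\ne\emptyset$. In particular, it is realizable whenever $|\kappa|\ge5$.
\end{enumerate}
\end{thm}

The first assertion is immediate, because the quadrics and cut cubics have coefficients $\pm1$. The rest is proved in \S\ref{sec:trop}. For $\tau>0$, let $G_\tau$ be the graph on $[6]$ of edges with $|f_{ij}|\ge\tau$.

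\begin{lem}\label{lem:bridge}
Let $w$ be a valuated matroid.
\begin{enumerate}
\item[(a)] If $w$ is bridgeless, then no $G_\tau$ has a bridge.
\item[(b)] Otherwise, after applying an element of $W$, some $G_\tau$ is the dumbbell.
\item[(c)] For a matroid $Q$, the function $w_Q$ is bridgeless if and only if $Q$ is not equivalent to $\Qnr$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\init_w(Ca)_i$ is never a monomial, $G_\tau$ has no vertex of degree one. If it has a bridge, each side of the bridge contains a cycle, so $G_\tau$ is a dumbbell. The cut between its triangles then has a monomial initial form. Conversely, if $\init_w\Phi_J$ is a monomial of size $\tau$, then $G_\tau$ has a bridge. This proves (a) and (b), and shows that $w_{\Qnr}$ is not bridgeless.

For (c), suppose that $Q$ contains all $a_i$ and that $G_Q$ is the dumbbell. The quadric $D_{c_{14}}$ forces $b_1$ or $b_4$ into $Q$, say $b_1$. For an edge $ij$ of either triangle, $D_{c_{ij}}$ shows that $b_i\in Q$ if and only if $b_j\in Q$. Finally, $(Cb)_4$ forces $b_5$ or $b_6$ into $Q$. Hence $Q=\Qnr$.
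\end{proof}

\subsection{Four kinds of matroids}
Call $Q$ \emph{sparse} if its complement contains no four pairwise skew lines. In that case every $D_y|_Q$ has at least two terms, since lines occurring in different terms of $D_y$ are skew. For example, $\Qnr$ is sparse.

\begin{prop}\label{prop:types}
Up to $W$, a matroid $Q$ that is not sparse has one of the following types.
\begin{enumerate}
\item[(I)] $Q$ contains no $b_i$.
\item[(II)] $Q$ meets every sixer, and $a_i,b_i\in Q$ and $c_{i6}\notin Q$ for all $i\le5$.
\item[(III)] $N(a_6)\subseteq Q\subseteq N(a_6)\cup\{a_6\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=\pL\setminus Q$. If $Z$ contains a sixer, we are in type I. Suppose that it does not, and that $c_{16},\dots,c_{46}\in Z$. If $c_{56}\in Q$, then $(Ca)_6$ and $(Cb)_6$ force $a_5,b_5\in Z$, which completes a sixer. So all $c_{i6}$ lie in $Z$. To avoid a sixer in $Z$, the set $Q$ must contain $a_i$ or $b_i$ for each $i\le5$. If it always contains both, we are in type II.

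Otherwise we may assume that $a_1\in Q$ and $b_1\in Z$. For $2\le j\le5$, the only term of $D_{c_{1j}}$ that could survive on $Q$ is $a_1b_j$, so $b_j\in Z$. Thus $\lozenge(a_6)\subseteq Z$. The line $b_6$ forms a sixer with five lines of $\lozenge(a_6)$, and by symmetry so does every line of $N(a_6)$. Therefore $N(a_6)\subseteq Q$.
\end{proof}

\section{Initial degenerations of the strata}\label{sec:init}

From now on, $\K$ denotes an arbitrary field with at least five elements.

\subsection{Triangular systems and cells}
A sequence of polynomials $h_1,\dots,h_m$ over $\Z$ is \emph{triangular}, with distinct variables $x_1,\dots,x_m$ as \emph{pivots}, if $h_i=\pm\mu_ix_i+r_i$, where $\mu_i$ is a monomial and neither $\mu_i$ nor $r_i$ involves $x_i,\dots,x_m$. On the torus, such a system has independent differentials. Forgetting the pivots is an open immersion of its zero scheme into a smaller torus.

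\begin{definition}
A \emph{presentation} of $w$ is a list of $T$-homogeneous polynomials in $I$ with the following properties.
\begin{enumerate}
\item[(P1)] Their nonzero initial forms are triangular in some order.
\item[(P2)] Over any valued field, each common zero with valuation $w$ lies in $X$.
\item[(P3)] For every $\K$, their initial forms have a common zero in $(\K^\times)^{\supp w}$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:present}
If $w$ has a presentation, then its initial forms define $\hM_w$. Moreover, parts (a) and (b) of Theorem~\ref{thm:main} hold for $w$, and part (c) holds for complete $L$.
\end{lem}

\begin{proof}
Let $Y\supseteq\hM_w$ be the subscheme of the torus defined by these initial forms, and let $L$ be as in (c). The finite values of $w$ generate a free abelian group. Choose a homomorphic section $\gamma\mapsto t^\gamma$ of the valuation on this group. Substitute $t^{w(x)}x$ for $x$, with $t^\infty=0$. Each integer polynomial $F$ then becomes zero or, after scaling, a polynomial over the valuation ring that reduces to $\init_wF$.

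Hence a realization of $w$ reduces to a point of $\hM_w(\kappa)$. Conversely, if $L$ is complete, then (P1), Hensel's lemma and (P2) lift every point of $Y(\kappa)$ to a realization.

Now take $L=\kappa((t^\R))$ for any field $\kappa$. The reduction of a realization also kills the initial forms of all elements of $I\kappa[\pL]$. Thus the closed immersions
\[
\init_w\bigl((\hM_{\supp w})_\kappa\bigr)\subseteq(\hM_w)_\kappa\subseteq Y_\kappa
\]
are bijective on points over every extension of $\kappa$. Since $Y$ and $Y_\kappa$ are reduced, they are equalities and $\hM_w=Y$. The open immersion given by (P1) is a coordinate projection, so it descends to the quotients by $\Gm$. Finally, (P3) gives (b).
\end{proof}

A \emph{cell} of $w$ is the set where $w+\ell$ is minimal, for a linear function $\ell$ on $M\otimes\R$. The convex hulls of the cells form a polyhedral subdivision of $\conv(\supp w)$. Adding an affine function to $w$ does not change the initial forms of $T$-homogeneous polynomials. It also preserves (P2), by the action of $T$ over an extension field. So when a cell $Q$ is given, we always normalize $w$ so that
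\[
|x|=1\quad(x\in Q),\qquad |x|<1\quad(x\notin Q).
\]
Then $\init_wF=F|_Q$ whenever $F|_Q\ne0$. In particular, the cells of a valuated matroid are matroids, as is its support. No cell of a bridgeless $w$ is equivalent to $\Qnr$.

\begin{lem}\label{lem:cell}
Let $Q$ be a cell of $w$, and let $F_1,\dots,F_{10}\in I$ be $T$-homogeneous. Suppose that every field-valued common zero with support $Q$ lies in $X$, and that the $dF_i$ are independent at each such point. Then the $F_i$ satisfy (P2).
\end{lem}

\begin{proof}
A common zero with valuation $w$ is a point of $X'=V(F_1,\dots,F_{10})$ over the valuation ring, and its reduction has support $Q$. At that reduction, both $X'$ and its closed subscheme $X$ are smooth over $\Z$ of relative dimension $17$. They therefore agree on a neighborhood of it. The spectrum of the valuation ring maps into this neighborhood.
\end{proof}

\subsection{Cells governed by flows}
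We begin with a standard argument from the theory of nowhere-zero flows.

\begin{lem}\label{lem:nz}
A bridgeless multigraph on at most six vertices has a nowhere-zero flow over $\K$.
\end{lem}

\begin{proof}
If there is a cycle of length at most four, contract it and use induction. Extend the resulting flow over the cycle, and add a multiple of the unit flow around the cycle. At most four multiples leave a zero edge. If there is no such cycle, the edge set is empty or is a single cycle.
\end{proof}

\begin{lem}\label{lem:flowpoints}
A matroid $Q$ is realizable over $\K$ in each of the following cases.
\begin{enumerate}
\item[(a)] $Q$ contains all $a_i$ and $b_i$, the graph $G_Q$ is bridgeless, and there are three vertices such that deleting any two of them leaves no perfect matching.
\item[(b)] $Q$ has type II and contains $a_6$.
\end{enumerate}
\end{lem}

\begin{proof}
Set all $a_i=1$. By the chart theorem at $a_6$, any flow $C$ and any value of $b_6$ extend uniquely to a point of $X$. At this point $b_i-b_j=\pm\Pi_{[6]\setminus\{i,j\}}$.

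In case (a), take $C$ to be a nowhere-zero flow on $G_Q$. Three of the $b_i$ agree, so the $b_i$ take at most four values. A substitution $b\mapsto b+ta$ makes them all nonzero.

In case (b), the vertex $6$ is isolated. If $b_6\in Q$, then (a) applies, since $G_Q$ is bridgeless by Lemma~\ref{lem:bridge}. Suppose that $b_6\notin Q$, and set $b_6=0$. Then $b_1=\dots=b_5=\pm\Pi_{2345}$, so we need a nowhere-zero flow with $\Pi_{2345}\ne0$.

Let $G$ be the restriction of $G_Q$ to $[5]$. The quadrics $D_{c_{i6}}$ show that every $G-i$ has a perfect matching. Such a graph is built from an odd cycle by adding ears of odd length \cite[Thm.~5.5.1]{LP}. So $G$ contains a $5$-cycle or two triangles sharing exactly one vertex. For a nowhere-zero flow on this subgraph, $\Pi_{2345}$ has exactly one nonzero term.

The subgraph has diameter two, so each further edge of $G$ forms a triangle with two of its edges. Add these edges one at a time, each time adding $t$ times the unit flow around the triangle. The three edges exclude three values of $t$. The Pfaffian is affine in $t$ and nonzero at $t=0$, so it excludes at most one more.
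\end{proof}

The next proof uses the greedy description of initial forms of a linear space; compare \cite{AK}.

\begin{lem}\label{lem:flow}
Let $w$ be bridgeless, with a cell $Q$ that contains $a_1,\dots,a_6,b_1,\dots,b_5$ and is realizable over every $\K$. Then $w$ has a presentation.
\end{lem}

\begin{proof}
Choose a spanning tree of $K_6$ greedily, in decreasing order of $|f_{ij}|=|c_{ij}|$. Take the polynomials $\Phi_J$ of its five fundamental cuts, followed by the five quadrics $D_{c_{i6}}$. When all $a_i$ are nonzero, the cut equations are equivalent to $Ca=0$. So (P2) follows from the chart theorem at $a_6$.

Each tree edge has maximal size in its own cut and occurs in no other. It serves as the pivot, unless the initial form is zero. The form $\init_wD_{c_{i6}}$ contains $a_6b_i$, and we use $b_i$ as its pivot. This proves (P1).

The initial forms of size one vanish at a realization of $Q$. For $0<\tau<1$, those of size $\tau$ are cut equations for the multigraph obtained from $G_\tau$ by contracting all edges of size greater than $\tau$. This multigraph is bridgeless by Lemma~\ref{lem:bridge}. Lemma~\ref{lem:nz} supplies nonzero values of the $f_{ij}$, hence of the $c_{ij}$, of size $\tau$. This proves (P3).
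\end{proof}

\subsection{Cells governed by matrices of rank two}
The following lemma is a version of the known structure of the tropical Grassmannian of planes \cite{SS,CHW}. We include the proof to keep track of the equations and the field.

\begin{lem}\label{lem:ranktwo}
Let $n\in\{5,6\}$. Suppose that $|c_{12}|>0$ and that no $\init_w\Pi_{ijkl}$ with indices in $[n]$ is a monomial. There are $\binom{n-2}2$ of these Pfaffians that satisfy (P1) and (P3). At each of their common zeros with the support prescribed by $w$, the matrix $(c_{ij})_{i,j\le n}$ has rank two and their differentials are independent.
\end{lem}

\begin{proof}
For $m=3,\dots,n$, choose $r,s<m$ with $|c_{rs}|>0$ so as to minimize $|c_{rm}c_{sm}|/|c_{rs}|$. Take the Pfaffians
\begin{equation}\label{eq:pf}
\Pi_{rslm}=c_{rs}c_{lm}-c_{rl}c_{sm}+c_{rm}c_{sl}\qquad(l<m,\ l\ne r,s).
\end{equation}
They can be solved successively for the $c_{lm}$, and they keep the rank equal to two when the index $m$ is added. This gives the last assertion.

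If the minimum is positive, comparison with the pairs $r,l$ and $s,l$ shows that the first term of \eqref{eq:pf} has maximal size. If the minimum is zero, one of the last two terms has size zero, so the remaining two terms have equal size. In both cases the initial form is zero or admits $c_{lm}$ as a pivot. This gives (P1).

Once the earlier entries have been assigned values, the initial forms express the $c_{lm}$ of positive size as nonzero linear forms in those of $c_{rm},c_{sm}$ that have positive size. Counting $l=r,s$, there are at most five forms. As $\mathbb P^1(\K)$ has at least six points, they can all be made nonzero.
\end{proof}

Let $w$ be a valuated matroid. Call a pair $(r,s)$ with $|c_{rs}|>0$ \emph{adapted to $a$} if $|f_{rs}|$ is maximal among all $|f_{ij}|$. When this maximum is zero, we also require $|a_r|>0$, unless all $\init_w(Ca)_i$ vanish. An adapted pair exists as soon as some $|c_{ij}|$ is positive. Pairs adapted to $b$ are defined in the same way.

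\begin{lem}\label{lem:kernel}
If $(r,s)$ is adapted to $a$, then the nonzero forms among $\init_w(Ca)_r$ and $\init_w(Ca)_s$ are triangular, with pivots among the $a_i$. For any values in $\K^\times$ of the $c_{ij}$ in $\supp w$, they have a common zero at which the $a_i$ in $\supp w$ lie in $\K^\times$.
\end{lem}

\begin{proof}
If $|f_{rs}|>0$, the first form contains $c_{rs}a_s$ and does not involve $a_r$, and symmetrically for the second. Neither is a monomial. So they express $a_s$ and $a_r$ as nonzero linear forms in the other $a_i$. The product of these two forms cannot vanish on the whole torus, since $|\K^\times|>2$. If $|f_{rs}|=0$, the first form is zero, and the second is zero or has at least two terms.
\end{proof}

We will also use the following observation.
\begin{itemize}
\item[$(*)$] A graph is complete multipartite if it has no isolated vertex and no four vertices span exactly one perfect matching.
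\end{itemize}
Indeed, suppose that $l$ is adjacent to neither end of an edge $ij$, and let $m$ be a neighbor of $l$. Then $i,j,l,m$ span exactly one perfect matching.

\begin{prop}\label{prop:ranktwo}
A bridgeless $w$ has a presentation in each of the following cases.
\begin{enumerate}
\item[(a)] Its support has type I.
\item[(b)] It has a cell $Q$ containing no $a_i$ or $b_i$, for which $G_Q$ is complete multipartite with parts of size at most two.
\item[(c)] It has a cell $Q$ of type II.
\end{enumerate}
\end{prop}

\begin{proof}
We relabel indices as needed to apply Lemma~\ref{lem:ranktwo}.

(a) If no $c_{ij}$ lies in the support, the empty list is a presentation. Otherwise take the six quadrics $D_{c_{ij}}$ containing the Pfaffians of Lemma~\ref{lem:ranktwo}, together with $(Ca)_r$ and $(Ca)_s$ for an adapted pair. The two lemmas give (P1) and (P3). At a common zero with valuation $w$, we have $b=0$, the matrix $C$ has rank two, and rows $r,s$ span its row space. This gives (P2).

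(b) Some edge of $G_Q$ is adapted to $a$. To see this, suppose first that $(r,s)$ is adapted and $|f_{rs}|>0$. A second term of $\init_w(Ca)_r$ gives an adapted pair $(r,l)$ with $l\ne s$, and one of $s,l$ lies outside the part of $r$. If all $|f_{ij}|$ vanish, take an edge at a vertex $r$ with $|a_r|>0$, or any edge if there is no such vertex. Likewise, some edge is adapted to $b$.

Apply Lemma~\ref{lem:ranktwo} to $w_Q$ and take the corresponding six quadrics $D_{c_{ij}}$. Add the two entries of $Ca$ and the two entries of $Cb$ given by the adapted edges. Lemma~\ref{lem:cell} gives (P2), because at a common zero with support $Q$ the Jacobian is block diagonal, with blocks of ranks $6,2,2$. Any four vertices of $G_Q$ span a perfect matching, so the initial forms of the six quadrics are their restrictions to $Q$. Now (P1) and (P3) follow from Lemmas~\ref{lem:ranktwo} and~\ref{lem:kernel}.

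(c) If $a_6\in Q$, or symmetrically $b_6\in Q$, use Lemmas~\ref{lem:flowpoints}(b) and~\ref{lem:flow}. Assume that $a_6,b_6\notin Q$, and let $G$ be the restriction of $G_Q$ to $[5]$. An isolated vertex $i$ of $G$ would give a sixer outside $Q$, formed by $a_6,b_6$ and four lines $c_{ij}$. By $(*)$ and the quadrics $D_{c_{i6}}$, the graph $G$ is complete multipartite. The entries of $Ca$ exclude vertices of degree one, so its parts have size at most three.

Apply Lemma~\ref{lem:ranktwo} to $w_Q$ with $n=5$, and take the following four groups of quadrics:
\begin{itemize}
\item the three $D_{c_{i6}}$ containing the resulting Pfaffians;
\item $(Ca)_r$ and $(Ca)_s$, for an edge $rs$ of $G$, which is automatically adapted;
\item $(Ca)_6$;
\item $D_{c_{12}},\dots,D_{c_{15}}$.
\end{itemize}
At a common zero with support $Q$, the matrix $C$ has rank two, $Ca=0$, and $b$ is proportional to $a$. So the point lies in $X$. The Jacobian there is block triangular of rank ten, with respect to the $c_{ij}$ with $i,j\le5$, then $a_r,a_s$, then $c_{16}$, then $b_2,\dots,b_5$. Lemma~\ref{lem:cell} gives (P2).

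The nonzero restrictions of these quadrics to $Q$ are triangular and have a zero in $(\K^\times)^Q$, by Lemmas~\ref{lem:ranktwo} and~\ref{lem:kernel} and the choice $b=a$. The quadrics with zero restriction are $(Ca)_6$ and at most one from the first group. Indeed, if \eqref{eq:pf} vanishes on $Q$, then its indices $l,m$ and one of its first two indices form the unique part of size three. This determines $m$, and then $l$.

In each of these remaining quadrics, every term is a variable in $Q$ times a variable outside $Q$. No variable outside $Q$ occurs twice among them. Each initial form is zero or has at least two terms. We put these forms last, with pivots outside $Q$, and obtain (P1) and (P3).
\end{proof}

\subsection{Cells that are grids}

\begin{prop}\label{prop:grid}
A bridgeless $w$ that has a grid as a cell has a presentation.
\end{prop}

\begin{proof}
We may assume that the entries of $P$ have size one and all other coordinates have smaller size. Arrange the columns $R_k$ of $R$ and the rows $S^k$ of $S$ around a hexagon:
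\[
R_1,\ S^2,\ R_3,\ S^1,\ R_2,\ S^3.
\]
Let $u$ be one of these vectors, with neighbors $u',u''$. The corresponding column of $PR-S^\#$ or row of $SP-R^\#$ consists of the quadrics
\[
E_{u,i}=\lambda_{u,i}\pm(u'_ju''_l-u'_lu''_j),\qquad\{i,j,l\}=[3].
\]
Here $\lambda_{u,i}$ is a linear form in $u$ whose three coefficients are entries of $P$. Take the four entries of $P^\#-RS$ whose minors contain $P_{11}$, and one $E_{u,i}$ for each $u$. Any such list satisfies (P2), by Lemma~\ref{lem:cell}. The first four initial forms say that $P$ has rank one, and have the pivots $P_{ij}$ with $i,j\ge2$. When constructing points, we set all $P_{ij}=1$.

\emph{Choice of equations.} Let $\|u\|=\max_j|u_j|$, and let $J(u)$ be the set of indices attaining this maximum. Call $u$ \emph{low} if $\|u'\|\|u''\|$ is positive and at least $\|u\|$. A low vector has smaller norm than both neighbors, so no two low vectors are adjacent.

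If $u$ is not low, choose $E_{u,1}$. Its initial form is zero if $\|u\|=0$. Otherwise the initial form is the part of $\lambda_{u,1}$ indexed by $J(u)$, and hence $|J(u)|\ge2$. We use $u_{\min J(u)}$ as its pivot.

If $u$ is low, then $J(u')$ and $J(u'')$ intersect. Choose $E_{u,i}$ with $i=\min(J(u')\cap J(u''))$. Call $u$ \emph{tight} if the initial form is nonzero and does not involve $u$. It is then the binomial $\pm(u'_ju''_l-u'_lu''_j)$. We have $|u'_i|=\max(|u'_j|,|u'_l|)$, and similarly for $u''$. So for tight $u$, the coordinates of $u'$ and $u''$ have positive, proportional sizes. In particular $J(u')=J(u'')$, and the binomial involves neither of the pivots $u'_i,u''_i$.

\emph{Case 1: two columns of $R$, or two rows of $S$, are tight.} By symmetry, suppose that $R_1$ and $R_2$ are tight. No row of $S$ is low, and the three sets $J(S^k)$ equal a single set $J$. Let $i=\min J$ and $j\ne i$. Use $E_{R_3,i}$ for the third column, and then replace it by the cut cubic
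\[
\sum_kE_{R_k,i}S_{kj}=(PRS)_{ij}.
\]
This preserves (P2), since $|S_{3j}|>0$.

After the minors of $P$, list the two binomials, with pivots $S_{2j}$ and $S_{1j}$. Then list the three linear forms, and finally the initial form of the cubic. The last of these is the only one involving $R$, and it is linear in the entries of $R$. As $w$ is bridgeless, it is zero or has at least two terms. So (P1) holds. For (P3), take all rows of $S$ equal to a vector in $(\K^\times)^3$ whose coordinates indexed by $J$ sum to zero, and solve the last equation for $R$.

\emph{Case 2: at most one column of $R$ and at most one row of $S$ are tight.} After the minors of $P$, list the binomials of the tight vectors, each with pivot $u''_j$. Then list the linear forms of the vectors that are not low. End with the nonzero initial forms of the other low vectors $u$, each with a coordinate of $u$ as pivot. This system is triangular.

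To find a point, consider first a low vector $u$ that is not tight. Given values of its neighbors, its equation has a solution in nonzero coordinates, with one possible exception. If the initial form consists of one term in $u$ and both cross terms, we need
\begin{equation}\label{eq:neq}
u'_j/u'_l\ne u''_j/u''_l .
\end{equation}
In that situation all coordinates of $u'$ and $u''$ have positive size. The equation $\sum_{m\in J(u')}u'_m=0$ has at least $|\K|-2\ge3$ solutions in $(\K^\times)^3$ up to scaling. Since $i\in J(u')$, the ratio $u'_j/u'_l$ distinguishes them. The same holds for $u''$.

Now assign values to the vectors that are not low. First give the two neighbors of each tight vector a common value. No condition \eqref{eq:neq} relates two vectors assigned at this step. Then choose the others one at a time. Each is subject to at most two conditions \eqref{eq:neq}, and each condition excludes at most one solution up to scaling. This proves (P3).
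\end{proof}

\section{Matroidal strata of sparse matroids}\label{sec:sparse}

In this section $Q$ is sparse. Put $Z=\pL\setminus Q$, $n=|Z|$ and $\sigma=\sum_{z\in Z}z\in M$. We view $Z$ as a graph in which meeting lines are adjacent. Let $d(y)=|Z\cap\lozenge(y)|$. Then
\begin{equation}\label{eq:degree}
\ip y\sigma=\begin{cases}n/3-d(y)&(y\in Q),\\ n/3+1-d(y)&(y\in Z).\end{cases}
\end{equation}
Call $Z$ \emph{balanced} if $n=9$ and $\sigma=0$. Every line forms a plane with two lines of $Q$. Hence $Q$ affinely spans $M\otimes\R$, and each line of $Q$ lies in a plane contained in $Q$.

\subsection{Charts with at most two equations}
If $Z$ contains a plane $\{z_1,z_2,z_3\}$, we partition its other lines into sets $Z_1,Z_2,Z_3$ according to which $z_i$ they meet. The graph $Z_1\cup Z_2$ has no triangle, since an edge inside $Z_i$ forms a plane with $z_i$. It has no three pairwise skew lines, since all its lines are skew to $z_3$. So it has at most five vertices, and it is a $5$-cycle if it has five. The same applies to the other pairs of indices, and thus $n\le10$. If $Z$ contains no plane, then $n\le8$, because the Ramsey number $R(3,4)$ is $9$.

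\begin{lem}\label{lem:twoeq}
Either $Z$ is balanced, or $d(y)\le2$ for some $y\in Q$.
\end{lem}

\begin{proof}
The values of $d$ on a plane contained in $Q$ sum to $n$. This settles $n\le8$. If $n=9$ and $d\ge3$ on $Q$, then $d=3$ on $Q$, and \eqref{eq:degree} gives $\sigma=0$.

If $n=10$, we may assume that $(|Z_1|,|Z_2|,|Z_3|)=(3,2,2)$. The edges within $Z_1$ form a matching, so some $u\in Z_1$ has no neighbor in $Z_1$. Both $Z_1\cup Z_2$ and $Z_1\cup Z_3$ are $5$-cycles, so $u$ meets all of $Z_2\cup Z_3$. The third line $y$ of the plane through $z_1$ and $u$ is not in $Z_1$, and hence lies in $Q$. Every line of $Z\setminus\{z_1,u\}$ meets $z_1$ or $u$, so it is skew to $y$. Thus $d(y)=2$.
\end{proof}

Say that $Q$ is \emph{transverse} if there are ten $T$-homogeneous polynomials in $I$ whose restrictions to $Q$ form a triangular system of length ten, all of whose field-valued zeros in $\Gm^Q$ lie in $X$. In that case $\hM_Q$ is an open subscheme of a torus of dimension $17-n$.

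\begin{lem}\label{lem:chart}
If $d(y)\le2$ for some $y\in Q$, then $Q$ is transverse. If moreover $Q$ is not equivalent to $\Qnr$, then it is realizable over every infinite field.
\end{lem}

\begin{proof}
We may take $y=c_{56}$, and assume that $E=Z\cap\lozenge(y)$ is contained in $\{a_6,b_5\}$ or equals $\{a_6,b_6\}$. Up to sign, the ten chart equations are $c_{56}v=g_v$ for $v\in\lozenge(y)$, where
\begin{gather*}
g_{a_6}=\sum_{k\le4}c_{k5}a_k,\quad g_{b_6}=\sum_{k\le4}c_{k5}b_k,\quad
g_{a_5}=\sum_{k\le4}c_{6k}a_k,\quad g_{b_5}=\sum_{k\le4}c_{6k}b_k,\\
g_{c_{ij}}=c_{i5}c_{j6}-c_{i6}c_{j5}\pm(a_kb_l-a_lb_k),\qquad\{i,j,k,l\}=[4].
\end{gather*}
Restrict these polynomials to $Q$. By sparsity, each $g_v$ is nonzero, and it has at least two terms if $v\in E$. List the equations $g_v=0$ for $v\in E$ first, with a pivot $a_k$ or $b_k$. Use $v$ as the pivot of each remaining equation. This proves transversality.

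Work over an algebraically closed field. The equations indexed by $E$ define a nonempty irreducible variety $Y\subseteq\Gm^{Q\cap N(y)}$. It suffices to show that no other $g_v$ vanishes identically on $Y$, because a nonempty open subset of a split torus over an infinite field has a rational point.

Suppose that $E\subseteq\{a_6,b_5\}$. Then $Y$ is dense in a product, with one factor in the variables $c_{k5},a_k$ and the other in the variables $c_{k6},b_k$. Each factor is the whole space or an irreducible quadric, so it spans its ambient space. Each $g_v$ with $v\notin E$ is either a polynomial on an unconstrained factor or a bilinear form on the two factors. So it does not vanish on $Y$.

Suppose that $E=\{a_6,b_6\}$, and that some $g_v$ with $v\notin E$ vanishes on $Y$. The variables $c_{k6}$ in $Q$ are unconstrained, so they do not occur in $g_v$. After relabeling, $v=c_{12}$ and $g_v=\pm(a_3b_4-a_4b_3)$, with both terms present. For fixed $c_{k5}$, the vectors $a$ and $b$ vary independently in hyperplanes. So $a_3/a_4$ and $b_3/b_4$ must be constant on these hyperplanes, which means that
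\[
g_{a_6}=c_{35}a_3+c_{45}a_4,\qquad g_{b_6}=c_{35}b_3+c_{45}b_4 .
\]
Since $D_{c_{36}}|_Q$ has at least two terms, $c_{15}$ or $c_{25}$ lies in $Q$, say $c_{25}$. The forms of $g_{a_6},g_{b_6},g_v$ then force $a_2,b_2,c_{16}\in Z$. Since $D_{c_{24}}|_Q$ has at least two terms, $c_{15}\in Q$ as well. This forces $a_1,b_1,c_{26}\in Z$.

Thus $Z$ contains every line of the grid $\{a_i,b_i,c_{ij}:i,j\in\{1,2,6\}\}$ except $c_{12}$. A line outside a grid is skew to two disjoint skew triples of that grid. For instance, an entry of $R$ is skew to two columns of $P$, and an entry of $S$ to two rows. One of the two triples lies in $Z$, so sparsity prevents $Z$ from containing any further line. Hence $Q$ is equivalent to $\Qnr$.
\end{proof}

For the remaining cases, note that \eqref{eq:PRS} is satisfied whenever
\begin{equation}\label{eq:inv}
\det P=\det R\ne0\qquad\text{and}\qquad S=R^\#P^{-1}.
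\end{equation}

\begin{lem}\label{lem:balanced}
If $Z$ is balanced, then $Q$ is realizable over $\K$, and $Q$ is transverse or contains a double six.
\end{lem}

\begin{proof}
By \eqref{eq:degree}, the graph $Z$ is $4$-regular. By sparsity, each vertex lies in a triangle. Removing one triangle leaves a cubic graph on six vertices, which is a prism or $K_{3,3}$. In the second case, every remaining vertex forms a triangle with a removed vertex and the only other remaining neighbor of that vertex. In either case $Z$ is a union of three disjoint planes.

We may assume that two of them make up the off-diagonal entries of $P$. The monomials of $D$ show that, up to symmetry, the third is the diagonal of $P$, the set $\{P_{11},R_{11},S_{11}\}$, or the diagonal of $R$. In the first two cases $Q$ contains all $a_i,b_i$, and $G_Q$ is a pair of disjoint triangles or a $6$-cycle. Lemma~\ref{lem:flowpoints}(a) applies to the vertices of a triangle, or to alternate vertices of the cycle.

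In the third case, take $\det R-\det P$ and the nine entries of $SP-R^\#$. The first polynomial lies in $I$, being a diagonal entry of $R(R^\#-SP)+(RS-P^\#)P$. The restrictions to $Q$ are triangular, with pivots $P_{11}$ and the entries of $S$. So $Q$ is transverse by \eqref{eq:inv}. As $R$ has zero diagonal, its cofactors are monomials and its determinant is a binomial. Choose nonzero off-diagonal entries with $\det R\ne0$, and apply \eqref{eq:inv} with a diagonal $P$.
\end{proof}

\subsection{Points over finite fields}
We will build realizations by the substitution $b\mapsto b+ta$. The next lemma lists the sets $Z$ for which this requires a separate argument.

\begin{lem}\label{lem:list}
Suppose that any two skew lines of $Z$ have at least two common neighbors in $Z$. Then one of the following holds: $Z$ is contained in a plane; $Z$ is $K_{2,2}$, $K_{2,3}$ or $K_{3,3}$; $Z$ is a union of two disjoint planes; $Z$ is balanced; or $n=10$.
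\end{lem}

\begin{proof}
Assume that $Z$ is not contained in a plane. If $Z$ has no triangle, all degrees are two or three. A vertex of degree two forces $K_{2,2}$ or $K_{2,3}$, since its non-neighbors meet both of its neighbors. If $Z$ is cubic, six edges join the neighbors of a vertex to its non-neighbors. There are then at most three non-neighbors, so $n=6$ and $Z=K_{3,3}$.

Now let $\{z_1,z_2,z_3\}$ be a plane in $Z$. For $i\ne j$ and $u\in Z_i$, the hypothesis applied to $u,z_j$ gives a neighbor of $u$ in $Z_j$. In particular, all $Z_i$ are nonempty. Suppose that $Z_3=\{x\}$. All of $Z_1\cup Z_2$ meets $x$, so this graph is a perfect matching between $Z_1$ and $Z_2$. If it had two edges $uv,u'v'$ with $u,u'\in Z_1$, then $x$ would be the only common neighbor of $u$ and $v'$. So $Z$ is a union of two disjoint planes.

Otherwise $|Z_i|\ge2$ for all $i$ and for every plane in $Z$. Then $n\ge9$, and vertices of triangles have degree at least four. Suppose that some vertex has degree at most three. Its neighbors are pairwise skew, so we may take them among $a_1,a_2,a_3$. Its non-neighbors meet two of these lines, so they lie in the skew sets $\{b_1,\dots,b_6\}$ and $\{c_{12},c_{13},c_{23}\}$. Sparsity allows at most two from each, which gives $n\le8$, a contradiction. So all degrees are at least four. If $n=9$, then $\ip\sigma\sigma=\sum_{z\in Z}(4-d(z))\le0$, and $Z$ is balanced.
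\end{proof}

\begin{prop}\label{prop:points}
Every matroid not equivalent to $\Qnr$, sparse or not, is realizable over $\K$.
\end{prop}

\begin{proof}
For types I and II, apply Proposition~\ref{prop:ranktwo} and Lemma~\ref{lem:present} to $w_Q$, which is bridgeless by Lemma~\ref{lem:bridge}. For type III, realize the type II matroid $N(a_6)\cup\{b_1,\dots,b_5\}$. Then set $b_1=\dots=b_5=0$ and give $a_6$ any value; the point stays in $X$.

Let $Q$ be sparse. By Lemmas~\ref{lem:twoeq}, \ref{lem:chart} and~\ref{lem:balanced}, it is realizable over every infinite field. So assume that $\K$ is finite, and use induction on $|Q|$. It suffices to find a matroid $Q'\subsetneq Q$, not equivalent to $\Qnr$, such that
\begin{equation}\label{eq:step}
Q=Q'\cup\{b_i:a_i\in Q'\},\qquad \#\{i:a_i,b_i\in Q'\}\le3.
\end{equation}
Indeed, $b\mapsto b+ta$ then turns a realization of $Q'$ into one of $Q$ for all but at most four values of $t$.

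Suppose that two skew lines of $Z$ have at most one common neighbor in $Z$. Up to symmetry, $a_1,a_2\in Z$ and $b_3,\dots,b_6\in Q$. By sparsity, some $a_i$ lies in $Q$. In a realization over $\overline\K$, subtract a multiple of $a$ from $b$ to make $b_i=0$. The support $Q'$ of the new point satisfies \eqref{eq:step}. It is realizable, so it is not equivalent to $\Qnr$.

It remains to go through Lemma~\ref{lem:list}.
\begin{itemize}
\item If $Z$ lies in a plane, take $Z\subseteq\{c_{12},c_{34},c_{56}\}$. Then $Q'=Q\setminus\{b_1,\dots,b_6\}$ is a matroid of type I satisfying \eqref{eq:step}.
\item If $Z=K_{2,2}$, take $Z=\{a_1,b_1,c_{12},c_{13}\}$ and $Q'=Q\setminus\{b_2,b_3\}$. The complement of $Q'$ has six lines and is covered by three planes. So $Q'$ is sparse and not equivalent to $\Qnr$, and it satisfies \eqref{eq:step}.
\item If $Z=K_{2,3}$ or $K_{3,3}$, take $Z$ to consist of $c_{45},c_{46},c_{56}$ and two or three of $c_{12},c_{13},c_{23}$. Apply Lemma~\ref{lem:flowpoints}(a) to the vertices $1,2,3$.
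\item If $Z$ is a union of two disjoint planes, take it to be the off-diagonal part of $P$. Six points of a smooth conic in $\mathbb P^2(\K)$ give a matrix $(\mathrm{Id}\mid R)$ with no vanishing maximal minor. All minors of $R$ are then nonzero. Apply \eqref{eq:inv} with a diagonal $P$.
\item If $Z$ is balanced, apply Lemma~\ref{lem:balanced}.
\item If $n=10$, then $\hM_Q$ is nonempty and irreducible of dimension seven over $\overline\K$, by Lemmas~\ref{lem:twoeq} and~\ref{lem:chart}. As $Q$ spans affinely, $T$ acts with finite stabilizers. Every orbit is therefore open, and the action is transitive. A homogeneous space of a connected group over a finite field has a rational point, by Lang's theorem \cite{Lang}.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:sparse}
A bridgeless $w$ with a sparse cell $Q$ has a presentation.
\end{prop}

\begin{proof}
The cell is not equivalent to $\Qnr$, so it is realizable over every $\K$. If it contains a double six, use Lemma~\ref{lem:flow}. Otherwise it is transverse, by Lemmas~\ref{lem:twoeq}, \ref{lem:chart} and~\ref{lem:balanced}. The initial forms of the ten polynomials are their restrictions to $Q$, which gives (P1) and (P3). Lemma~\ref{lem:cell} gives (P2).
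\end{proof}

\section{Tropicalization and realizability}\label{sec:trop}

\subsection{The central cell}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be bridgeless, and apply Proposition~\ref{prop:types} to its support. We first prove the theorem with $L$ complete in (c). By Lemma~\ref{lem:present}, a presentation suffices for this. For supports of type I, Proposition~\ref{prop:ranktwo}(a) provides one.

\emph{Supports that are sparse or of type II.} We claim that $0\in\conv(\supp w)$. A sparse support contains a plane. So does a support of type II containing some $c_{ij}$, namely $\{a_i,b_j,c_{ij}\}$. A support of type II with no $c_{ij}$ contains $a_6$ or $b_6$, because it meets every sixer. By $D_{c_{16}}$ it contains both, so it is a double six, whose sum is zero. This proves the claim.

Choose a cell $Q$ with $0\in\conv(Q)$. It does not have type III, since $\ip{\cdot}{a_6}$ is positive on such a set. If it is sparse or has type II, apply Proposition~\ref{prop:sparse} or Proposition~\ref{prop:ranktwo}(c).

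Suppose that $Q$ has type I. The function $\ip{\cdot}{a_1-b_1}$ is $1$ on the $a_i$ and $0$ on the $c_{ij}$. Passing to a face, we may assume that $Q$ consists of lines $c_{ij}$. Write $0=\sum\lambda_{ij}c_{ij}$ as a convex combination of lines of $Q$. Pairing with $a_i$ shows that the edges at each vertex have total weight $\frac13$. So $G_Q$ has no isolated vertex and no independent set of size four. By $(*)$, it is complete multipartite with parts of size at most three.

If all parts have size at most two, apply Proposition~\ref{prop:ranktwo}(b). If $\{1,2,3\}$ is a part, the face minimizing $\ip{\cdot}{a_1+a_2+a_3}$ is a grid, and Proposition~\ref{prop:grid} applies.

\emph{Supports of type III.} The variable $a_6$ occurs in none of the restricted quadrics. It contributes at most a factor $\Gm$, so we may assume that $\supp w=N(a_6)$. Define $w'$ by $w'(b_i)=w(a_i)$ for $i\le5$, and $w'=w$ elsewhere. The new equations on $\supp w'$ are $a_ib_j=a_jb_i$ and $(Cb)_i=0$, for $i,j\le5$. Hence $w'$ is a valuated matroid, and its support has type II. Given the old equations, the new ones say only that the five monomials $b_i/a_i$, all of size one, are equal. Therefore
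\[
\hM_{w'}\cong\hM_w\times\Gm .
\]
The same holds for initial degenerations over any field, and $w$ and $w'$ are realizable over the same valued fields.

If $w'$ were not bridgeless, Lemma~\ref{lem:bridge}(b) would move the complement of its support into $\{b_1,\dots,b_6\}\cup\{c_{ij}:i\le3<j\}$. No line of this set meets five pairwise skew lines of the set. Indeed, $b_1$ meets only three, while $c_{14}$ meets $b_1$, $b_4$ and two meeting pairs. But the complement of $\supp w'$ consists of $a_6$ and five skew lines meeting it. So $w'$ is bridgeless, and it has a presentation by the previous case.

The resulting open immersion of $\hM_{w'}$ is a coordinate projection. It is therefore equivariant for the free action of $\Gm^2$ that scales all coordinates and, separately, $b_1,\dots,b_5$. Taking quotients embeds $\cM_w$ as an open subscheme of a torus. The other assertions pass from $w'$ to $w$ directly.

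\emph{Arbitrary valued fields.} It remains to show that $w$ is realizable over $L$ if it is realizable over the completion $\widehat L$. In that case $Q=\supp w$ is realizable, so $w_Q$ is bridgeless and $\cM_Q$ is open in a split torus. Thus $\cM_Q(L)$ is dense in $\cM_Q(\widehat L)$. The valuations of the ratios of coordinates in $Q$ are locally constant. A nearby $L$-point, suitably scaled, therefore realizes $w$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:fields}
All matroids outside the orbit of $\Qnr$ are realizable over a field $\kappa$ if and only if $|\kappa|\ge5$.
\end{cor}

\begin{proof}
Sufficiency is Proposition~\ref{prop:points}. For necessity, let $Q$ consist of the fifteen lines $c_{ij}$. A realization is an alternating matrix of rank two with nonzero off-diagonal entries. It has the form $c_{ij}=\det(v_i,v_j)$ for six pairwise independent vectors $v_i\in\kappa^2$. So $|\mathbb P^1(\kappa)|\ge6$.
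\end{proof}

\begin{cor}\label{cor:trop}
Over any field, the restrictions to $Q$ of the $27$ quadrics and the $720$ cut cubics form a tropical basis of $\cM_Q$. The set $\operatorname{Trop}(\cM_Q)$ does not depend on the field. Every nonempty initial degeneration of $\cM_Q$ is smooth, geometrically irreducible and rational. In particular, every nonempty stratum is sch\"on, and all its tropical multiplicities equal one.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to all $w$ with support $Q$. A subvariety of a torus is sch\"on exactly when all its initial degenerations are smooth \cite[Prop.~3.9]{HK}.
\end{proof}

\begin{ex}
Realizability of the cells does not imply realizability of $w$. Let $w$ be $0$ on $P$, $1$ on $S$, $3$ at $R_{11}$, and $4$ on the rest of $R$. By \eqref{eq:PRS}, this is a valuated matroid. It is not realizable, since $\init_w(PRS)_{12}=P_{11}R_{11}S_{12}$. The origin lies in the four-dimensional polytope of the cell formed by $P$. It is an interior point of $\conv(\Qnr)$, because the $18$ lines outside a grid span $M\otimes\R$ and sum to zero. So no cell is equivalent to $\Qnr$, and every cell is realizable over $\K$.
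\end{ex}

\begin{remark}
For the residue fields $\mathbb F_2$, $\mathbb F_3$ and $\mathbb F_4$, Theorem~\ref{thm:main}(c) and its proof reduce the realizability of a given $w$ to a finite check on at most ten explicit equations. We have not listed the matroids that fail this check.
\end{remark}

\end{document}
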